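\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\medskip\noindent\ignorespaces}
\newcommand{\sub}[1]{\par\bigskip\noindent{\it #1}\par\medskip\noindent\ignorespaces}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hspace{\fill}$\square$\par\medskip}

\begin{document}
\begin{center}
{\bf The exact range of the slope and global regularity\\ for the generalized sine-Gordon equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
The multisoliton solutions of the generalized sine-Gordon equation $u_{tx}=(1-\partial_x^2)\sin u$ are known in parametric form, and they may be multivalued. We determine the exact range of their slope, and we do the same in the presence of radiation. To every initial datum of finite energy we assign two conserved angles $\Theta_\pm$ such that $-\Theta_-\le\tan^{-1}u_x\le\Theta_+$. For generic spectral data neither bound can be improved. The angles depend on the polarities of the kinks: when the kinks are ordered by size, only the largest one in each run of equal polarity contributes. We obtain a necessary and sufficient condition for an arbitrary family of kinks, antikinks and breathers to be regular for all phases. We also prove that the Cauchy problem has a unique global regular solution whenever $\Theta_\pm<\pi/2$, and that the constant $\pi/2$ is optimal. The result covers all small perturbations of a train of any number of regular kinks.

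\bigskip
\noindent{\bf MSC}: 35Q51, 37K15, 37K40, 35B44

\head{1. Introduction}
The subject of this paper is the generalized sine-Gordon (sG) equation
$$u_{tx}=(1-\partial_x^2)\sin u \eqno(1.1)$$
for a real function $u(x,t)$ on the line. It is the member $\nu=-1$ of the family $u_{tx}=(1+\nu\partial_x^2)\sin u$ introduced by Fokas [1]. Lenells and Fokas [2] represented its solutions through a Riemann-Hilbert problem, assuming that a smooth decaying solution exists. A change of variables relating it to the sG equation appears in [2, 3]. Matsuno [4] constructed the $N$-soliton solutions by the bilinear method and then treated $\nu=1$ [5]. Determinant forms and discretizations are given in [6].

All these formulas are parametric. They define a solution of (1.1) only as long as the slope $u_x$ stays finite. In [4] this requirement was reduced to an inequality between tau-functions which has to hold at every point. The inequality was solved for one kink, and it was left open for one breather and for several. We know of no later solution, nor of a global existence theorem for (1.1) that allows kinks and radiation together.

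The closest results concern other equations. For the short pulse equation, a scaling limit of (1.1), the regularity threshold of one breather is known [7], and so is global existence for small data [8]. For the modified Korteweg-de Vries (mKdV) equation, Slunyaev and Pelinovsky [9, 10] evaluated multisoliton solutions at a common focal point. They found that the amplitudes add when the polarities alternate, and that solitons of one polarity do not reinforce each other. Sharp amplitude bounds for finite-gap solutions are due to Bertola and Tovbis [11] and to Wright [12, 13]. The works [9--13] deal with finitely many degrees of freedom and with the potential of the spectral problem. The slope in (1.1) is a nonlocal function of that potential.

Our purpose is to find the exact range of the slope for given spectral data. For generic data the least upper bound of $|\tan^{-1}u_x|$ turns out to be
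$$\Theta=2\sum_{\rm runs}\sin^{-1}p_{\max}+4\sum_{\rm breathers}\re\sin^{-1}p+{1\over\pi}\int_\R{\arsinh|\rho(k)|\over\sqrt{1+k^2}}\,dk. \eqno(1.2)$$
Here $p$ is the soliton parameter of [4] and $\rho$ is the reflection coefficient. The kinks and antikinks are listed by decreasing $p$. A run is a maximal block of equal polarity in this list, and $p_{\max}$ is its first parameter. The upper bound extends to all data of finite energy, with no assumption on the spectrum. Its proof applies a Jensen-type formula to a product of Jost solutions, in which every repeated polarity forces a real zero.

In section 2 we extend the parametric representation to all data of finite energy, prove the slope estimate and the global existence theorem, and state the optimality of the estimate. In section 3 we derive the regularity criterion for multisolitons and discuss wave breaking and perturbations. Section 4 concerns two scaling limits, and section 5 contains concluding remarks. The construction of the parametric solution is carried out in appendix A, and the proof of optimality in appendix B.

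\head{2. Method of solution and slope estimate}
{\it 2.1. Hodograph transformation}\par\medskip\noindent
Let $X$ be the set of real functions with $\sin(u/2)\in L^2(\R)$ and $u_x\in H^1(\R)$. We call these data of finite energy. A {\it regular solution} is a distributional solution of (1.1) such that $u$ and $u_x$ are continuous and $\|\sin(u/2)\|_{L^2}+\|u_x\|_{H^1}$ is locally bounded in $t$.

We use the variables $(y,\tau)$ of [4], in which $\tau=t$, $u_x=\tan\phi$ and
$$u_y=\sin\phi,\qquad \phi_\tau=\sin u, \eqno(2.1)$$
$$x_y=\cos\phi,\qquad x_\tau=\cos u. \eqno(2.2)$$
A {\it profile} is a pair $(u,\phi)$ of functions of $y$ with $\phi\in H^1$, $\sin(u/2)\in L^2$ and $u_y=\sin\phi$. It is {\it regular} if $|\phi|<\pi/2$ everywhere. The regular profiles are the elements of $X$ parametrized by arc length. A {\it parametric solution} is a continuous solution of (2.1) for which $\|\phi\|_{H^1}+\|\sin(u/2)\|_{L^2}$ is locally bounded in $\tau$.

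The transformation is valid at this level of smoothness. Indeed, let $x(y,\tau)$ be a $C^1$ change of variables with $x_\tau=\cos u$ and $x_y>0$. The weak form of (1.1), that is of $(u_x)_t+(u_x\cos u)_x=\sin u$, is equivalent to $(x_yu_x)_\tau=x_y\sin u$. Moreover $(x_y)_\tau=-x_yu_x\sin u$. Hence (1.1) is equivalent to
$$W_\tau=\ii W\sin u,\qquad W=x_y(1+\ii u_x).$$
For a regular solution we define $x$ by the flow of $\cos u$, with $|W|=1$ at $\tau=0$. Then $W=\e^{\ii\phi}$, and (2.1), (2.2) follow. Conversely, a parametric solution gives a regular solution through (2.2) as long as its profile is regular.

\stm{Proposition 2.1.} {\it Every profile is the initial value of a parametric solution defined for all $\tau\in\R$. The solution is unique on every time interval containing $0$. The functions $\sigma=u+\phi$ and $q=\sigma_y=\phi_y+\sin\phi$ satisfy $q_\tau=\sin\sigma$.}
\stm{Proof.} See appendix A.\qed

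Since $|\phi_\tau|\le1$, the quantity $\max_y|\phi|$ is continuous in $\tau$. Thus each $u_0\in X$ has a unique regular solution, which exists until $\max_y|\phi|$ reaches $\pi/2$. If this happens, $\|u_x\|_{L^\infty}$ blows up and we say that the wave {\it breaks}.

\sub{2.2. Spectral invariants}
The Lax pair of the sG equation [14] is $\psi_y=U\psi$, $\psi_\tau=V\psi$, where
$$U={1\over2}\begin{pmatrix}\kappa&-q\\ q&-\kappa\end{pmatrix},\qquad
V={1\over2\kappa}\begin{pmatrix}\cos\sigma&\sin\sigma\\ \sin\sigma&-\cos\sigma\end{pmatrix}. \eqno(2.3)$$
For $\re\kappa>0$, let $\psi^-=\e^{\kappa y/2}(A,B)^T$ and $\psi^+=\e^{-\kappa y/2}(C,D)^T$ be the solutions of $\psi_y=U\psi$ with $(A,B)\to(1,0)$ as $y\to-\infty$ and $(C,D)\to(0,1)$ as $y\to+\infty$. The first is given by
$$A=1-{1\over2}\int_{-\infty}^yqB\,dy',\qquad B={1\over2}\int_{-\infty}^y\e^{-\kappa(y-y')}qA\,dy'. \eqno(2.4)$$
By Young's inequality, iteration converges on any interval on which $\|q\|_{L^2}^2<4\re\kappa$, and finitely many such intervals cover the line. Hence $A$ and $B$ are analytic in $\kappa$ and continuous in $q\in L^2$, locally uniformly in $\kappa$. Since $(|A|^2+|B|^2)_y=-2\re\kappa\,|B|^2$, we obtain
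$$|A|^2+|B|^2\le1,\qquad |1-A|\le{\|q\|^2\over4\re\kappa},\qquad |B|\le{\|q\|\over\sqrt{8\re\kappa}}, \eqno(2.5)$$
where the norm is that of $L^2(-\infty,y)$. The pair $(D,C)$ obeys the same bounds with the norm of $L^2(y,\infty)$.

The Wronskian $a(\kappa)=AD-BC=A|_{y=+\infty}$ is analytic and is real for real $\kappa$. It satisfies $|a|\le1$ and $|1-a|\le\|q\|_{L^2}^2/(4\re\kappa)$. Its boundary values exist almost everywhere, and we put $\beta(k)=(1-|a(\ii k)|^2)^{1/2}$. Since $\beta^2\le2\re(1-a)$, Poisson's formula for $\re(1-a(\kappa))$ gives, as $\kappa\to+\infty$,
$$\int_\R\beta^2dk\le{\pi\over2}\|q\|_{L^2}^2. \eqno(2.6)$$
At a zero $p$ of $a$ we have $\psi^-=\gamma\psi^+$. The norming constant $\gamma$ is nonzero, and it is real if $p$ is real.

We also need the solutions in the frame of the curve,
$$\chi^\pm=\begin{pmatrix}\cos(\phi/2)&\sin(\phi/2)\\-\sin(\phi/2)&\cos(\phi/2)\end{pmatrix}\psi^\pm .$$
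Because $q-\phi_y=\sin\phi$, they satisfy
$$\chi_y={1\over2}\begin{pmatrix}\kappa\cos\phi&-(1+\kappa)\sin\phi\\(1-\kappa)\sin\phi&-\kappa\cos\phi\end{pmatrix}\chi. \eqno(2.7)$$
Up to a constant gauge transformation, this is the spectral problem of [2] written in the variable $y$.

\stm{Proposition 2.2.} {\it (i) Along a parametric solution $a$ is constant, and $\gamma(\tau)=\gamma(0)\e^{-\tau/p}$.

(ii) At $\kappa=1$ we have $\chi_2^-=0$ and $a(1)>0$.

(iii) If the profile is regular, then $a$ has no zero in $[1,\infty)$.}

\stm{Proof.} (i) Let $T(y,y')$ be the propagator of $\psi_y=U\psi$. The equation $q_\tau=\sin\sigma$ means that $U_\tau=V_y-[U,V]$. Duhamel's formula therefore gives $T_\tau=V(y)T-TV(y')$. Apply this identity to $\e^{\kappa y'/2}(1,0)^T$, integrate in $\tau$, and let $y'\to-\infty$. We have $\|T\|\le\e^{\re\kappa\,(y-y')/2}$ and $\e^{\ii\sigma(y')}\to1$, so dominated convergence yields $\psi^-_\tau=(V-1/(2\kappa))\psi^-$. In the same way $\psi^+_\tau=(V+1/(2\kappa))\psi^+$. Both assertions follow.

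(ii) At $\kappa=1$ the component $\chi_2$ solves $\chi_{2,y}=-{1\over2}\chi_2\cos\phi$. A nonzero solution grows as $y\to-\infty$, so $\chi_2^-=0$. Then $\chi_1^-$ and $\chi_2^+$ solve scalar linear equations and are positive. Hence $a(1)=\chi_1^-\chi_2^+>0$.

(iii) For real $\kappa>1$ and real $\chi$, (2.7) gives
$$\left[(\kappa-1)\chi_1^2-(\kappa+1)\chi_2^2\right]_y=\kappa\cos\phi\left[(\kappa-1)\chi_1^2+(\kappa+1)\chi_2^2\right].$$
If $\cos\phi>0$, no nonzero solution can decay at both ends.\qed

We call a profile {\it admissible} if $a>0$ on $[1,\infty)$. Regular profiles are admissible, and admissibility is preserved in time, also after breaking.

For an admissible profile, let $1>p_1>p_2>\cdots>0$ be the distinct real zeros of $a$, with norming constants $\gamma_j$. Put $\alpha_j=\sin^{-1}p_j$. The Blaschke condition gives $\sum\alpha_j<\infty$. We define the {\it polarity} of $p_j$ by $\varepsilon_j=(-1)^{j-1}\operatorname{sgn}\gamma_j$; it is $+1$ for a kink and $-1$ for an antikink (see section 3.1). Let
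$$I_\pm=\{j\ge1:\ \varepsilon_j=\varepsilon_{j-1}\},\qquad\hbox{where } \varepsilon_0=\mp1. \eqno(2.8)$$
We now define
$$\Theta_0={1\over\pi}\int_\R{\ln(1+\beta(k))\over\sqrt{1+k^2}}\,dk-{2\over\pi}\int_1^\infty{\ln a(\kappa)\over\sqrt{\kappa^2-1}}\,d\kappa, \eqno(2.9a)$$
$$\Theta_\pm=\Theta_0-2\sum_{j\in I_\pm}\alpha_j,\qquad \Theta=\max(\Theta_+,\Theta_-). \eqno(2.9b)$$
These angles are finite by (2.6) and the bound on $1-a$. They are conserved by Proposition 2.2.

\sub{2.3. An auxiliary function}
Put
$$\kappa=\sin\alpha,\qquad \alpha=\vartheta+\ii s,\qquad \lambda=\tan\left({\pi\over4}-{\alpha\over2}\right),\qquad \lambda^2={1-\kappa\over1+\kappa}.$$
For $0<\vartheta<\pi$ we have $\re\kappa=\sin\vartheta\cosh s>0$ and $|\lambda|<1$. The strip $S=\{0<\vartheta<\pi/2\}$ is mapped conformally onto the right half-plane slit along $[1,\infty)$. On its left edge $\kappa=\ii\sinh s$, and on its right edge $\kappa=\cosh s$.

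Fix $y$ and write
$$\chi^-=\e^{\kappa y/2}(A_1,\lambda^2B_1)^T,\qquad \chi^+=\e^{-\kappa y/2}(C_1,D_1)^T.$$
By Proposition 2.2(ii), $B_1$ is analytic for $\re\kappa>0$. The maximum principle in the unit disc of the variable $\lambda^2$, together with (2.5), gives $|A_1|^2+|B_1|^2\le1$. Define
$$P_\pm=A_1\pm\lambda B_1,\qquad Q_\pm=D_1\pm\lambda C_1,\qquad H=P_+Q_+. \eqno(2.10)$$
These functions are analytic for $0<\vartheta<\pi$, and
$$2a=P_+Q_-+P_-Q_+,\qquad |P_+|^2+|P_-|^2\le2,\qquad |Q_+|^2+|Q_-|^2\le2. \eqno(2.11)$$
At a zero $p$ of $a$, the relation $\psi^-=\gamma\psi^+$ becomes
$$P_\pm=\pm\gamma\lambda^{-1}\e^{-py}Q_\pm. \eqno(2.12)$$

\stm{Proposition 2.3.} {\it For an admissible profile the following hold, with $\phi=\phi(y)$.

(i) $|H|\le1+\sqrt{1-|a|^2}$.

(ii) $H=\e^{\mp\ii\phi}+O(\e^{-|s|/2})$ as $s\to\pm\infty$, uniformly for $\delta\le\vartheta\le\pi/2$, for each $\delta>0$.

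(iii) On the line $\vartheta=\pi/2$ we have $|H|\ge a>0$, and the increment of $\arg H$ from $s=-\infty$ to $s=+\infty$ is $-2\phi$.

(iv) The zeros $z$ of $H$ in $S$, counted with multiplicity, satisfy $\sum\re z\ge\sum_{j\in I_+}\alpha_j$. The inequality is strict if $I_+$ is not empty.}

\stm{Proof.} (i) By (2.11) we may write
$$(|P_+|,|P_-|)=\sqrt2\,m(\cos\mu,\sin\mu),\qquad (|Q_+|,|Q_-|)=\sqrt2\,m'(\cos\mu',\sin\mu'),$$
with $0\le m,m'\le1$ and $\mu,\mu'\in[0,\pi/2]$. Then $|a|\le mm'\sin(\mu+\mu')$, and
$$|H|=mm'[\cos(\mu-\mu')+\cos(\mu+\mu')]\le1+\sqrt{1-|a|^2}.$$

(ii) As $s\to\pm\infty$ we have $\lambda=\mp\ii+O(\e^{-|s|})$. By (2.5), the vectors $(A_1,\lambda^2B_1)$ and $(C_1,D_1)$ equal $(\cos(\phi/2),-\sin(\phi/2))$ and $(\sin(\phi/2),\cos(\phi/2))$ up to $O(\e^{-|s|/2})$. Hence both $P_+$ and $Q_+$ equal $\e^{\mp\ii\phi/2}+O(\e^{-|s|/2})$.

(iii) On this line $\lambda$ is imaginary and $A_1,B_1,C_1,D_1$ are real. Therefore $a=\re(P_+Q_+^*)\le|H|$, where the asterisk denotes complex conjugation. Thus $P_+$ is continuous and nonzero for $(y,s)\in\R\times[-\infty,\infty]$. The increment of its argument is continuous in $y$ and equals $-\phi(y)$ modulo $2\pi$.

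As $y\to-\infty$, (2.5) shows that $(A_1,\lambda^2B_1)\to(1,0)$ uniformly for $\re\kappa\ge1/2$. By the maximum principle near $\kappa=1$, it follows that $P_+\to1$ uniformly on the line. The increment is therefore exactly $-\phi(y)$. The same argument with $y\to+\infty$ applies to $Q_+$.

(iv) On the real interval $(0,\pi/2]$ the function $H$ is real, and $H(\pi/2)=a(1)>0$. By (2.12),
$$H(\alpha_j)=\gamma_j\lambda^{-1}\e^{-p_jy}Q_+^2,\qquad\lambda>0 .$$
So either $H(\alpha_j)$ has the sign of $\gamma_j$, or $P_+$ and $Q_+$ both vanish and $\alpha_j$ is a multiple zero.

Put $\alpha_0=\pi/2$ and $\gamma_0=1$. Then $j\in I_+$ means that $\gamma_{j-1}\gamma_j<0$, and in this case $H$ has a zero in $[\alpha_j,\alpha_{j-1}]$. We assign one such zero to $j$. A zero can be assigned to two indices only if it is a common endpoint, and then it is multiple. This proves the inequality.

For strictness, let $j$ be the first element of $I_+$. If its zero exceeds $\alpha_j$, we are done. Otherwise $\alpha_j$ is a multiple zero. Its second copy is either unassigned or assigned to $j+1$, and $\alpha_j>\alpha_{j+1}$.\qed

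\sub{2.4. The slope estimate and global existence}
We can now prove the main estimate.

\stm{Theorem 2.1.} {\it A parametric solution with an admissible initial profile satisfies
$$-\Theta_-\le\phi(y,\tau)\le\Theta_+\qquad\hbox{for all }(y,\tau)\in\R^2. \eqno(2.13)$$
The upper inequality is strict if $I_+\neq\emptyset$, and the lower one is strict if $I_-\neq\emptyset$.}

\stm{Proof.} Since $\Theta_\pm$ and $I_\pm$ are conserved, we may fix $y$ and $\tau$. For $0<\vartheta\le\pi/2$ put
$$J(\vartheta)=\int_\R\ln|H(\vartheta+\ii s)|\,ds .$$
Apply Littlewood's form of Jensen's formula [15, section 3.8] to the rectangle $[\vartheta,\pi/2]\times[-R,R]$ and let $R\to\infty$. By parts (ii) and (iii) of Proposition 2.3,
$$J(\vartheta)=J(\pi/2)+(\pi-2\vartheta)\phi+2\pi\sum_{\re z>\vartheta}(\re z-\vartheta), \eqno(2.14)$$
where $z$ runs over the zeros of $H$ in $S$.

The function $H$ is bounded in $S$, so $\ln|H|$ is majorized by the Poisson integral of its boundary values. By part (i), these are at most $\ln(1+\beta(\sinh s))$ on the left edge. The two edges have harmonic measures $1-2\vartheta/\pi$ and $2\vartheta/\pi$. Integrating the majorization in $s$, we get
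$$J(\vartheta)\le\left(1-{2\vartheta\over\pi}\right)\int_\R\ln(1+\beta(\sinh s))\,ds+{2\vartheta\over\pi}J(\pi/2). \eqno(2.15)$$
Combine (2.14) with (2.15), let $\vartheta\to0$, and use $J(\pi/2)\ge\int_\R\ln a(\cosh s)\,ds$. The result is
$$\phi\le\Theta_0-2\sum\re z .$$
Part (iv) now gives the upper bound and its strictness.

The map $(u,\phi)\mapsto(-u,-\phi)$ preserves $a$ and reverses the sign of every $\gamma_j$. It interchanges $I_+$ and $I_-$, which gives the lower bound.\qed

Together with section 2.1 and Proposition 2.2(iii), this proves the following result.

\stm{Theorem 2.2.} {\it Let $u_0\in X$ and suppose that $\Theta<\pi/2$. Then (1.1) has a unique regular solution with $u(\cdot,0)=u_0$, defined for all $t\in\R$. It satisfies}
$$-\tan\Theta_-\le u_x(x,t)\le\tan\Theta_+ . \eqno(2.16)$$

\sub{2.5. Optimality}
Call an admissible profile {\it generic} if $q$ is a Schwartz function, the zeros of $a$ are simple, and none of them lies on the imaginary axis. For such $q$ the Jost solutions and $a$ are continuous on $\re\kappa\ge0$ and differ from their limits at $\kappa=\infty$ by $O(1/|\kappa|)$. There are finitely many zeros $p_1,\dots,p_N$, and we list the nonreal ones after the real ones. Put
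$$b(k)=\lim_{y\to+\infty}\e^{\ii ky}B(y,\ii k),\qquad \rho(k)={b(k)^*\over a(\ii k)},\qquad c_j={1\over\gamma_ja'(p_j)} .$$
Then $|b|=\beta$. For real $p_j$ the sign of $a'(p_j)$ is $(-1)^{j-1}$, so $\varepsilon_j=\operatorname{sgn}c_j$.

We use the inverse scattering theorem [16, Part I, Chapter II] in the following form. The map $q\mapsto(\rho,p_j,c_j)$ is a bijection from the real Schwartz potentials for which $a$ has only simple zeros, none of them imaginary, onto the data with these properties:
\begin{itemize}
\item $\rho$ is a Schwartz function and $\rho(-k)=\rho(k)^*$;
\item the $p_j$ are distinct, $\re p_j>0$ and $c_j\ne0$;
\item the finite set of pairs $(p_j,c_j)$ is invariant under conjugation.
\end{itemize}
The function $a$ is the product of $\prod(\kappa-p_j)/(\kappa+p_j)$ and the outer function with modulus $(1+|\rho|^2)^{-1/2}$ and value 1 at infinity. Finally, $A-\ii B=1+\int_0^\infty K(z)\e^{-\kappa z}dz$, where $K\in L^2(0,\infty)$ solves the Marchenko equation
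$$K(z)+\ii\int_0^\infty\Omega(y-z-z')K(z')\,dz'=-\ii\,\Omega(y-z), \eqno(2.17a)$$
$$\Omega(y)={1\over2\pi}\int_\R\rho(k)\e^{\ii ky}dk+\sum_{j=1}^Nc_j\e^{p_jy}. \eqno(2.17b)$$

For a generic profile, apply Littlewood's formula to $a(\sin\alpha)$ on the whole strip $S$. The argument of $a$ is constant on the right edge, so
$$\int_\R\ln|a(\ii\sinh s)|\,ds=\int_\R\ln a(\cosh s)\,ds+2\pi\sum_{j=1}^N\re\sin^{-1}p_j .$$
Since $\ln[(1+|b|)/|a|]=\arsinh|\rho|$, definition (2.9) becomes
$$\Theta_\pm=2\sum_{j\notin I_\pm}\re\sin^{-1}p_j+{1\over\pi}\int_\R{\arsinh|\rho(k)|\over\sqrt{1+k^2}}\,dk. \eqno(2.18)$$
The sum includes all nonreal zeros. If there is a real zero, exactly one of $I_\pm$ contains the index 1, and otherwise the two sets agree. Hence $\Theta$ is given by (1.2).

\stm{Theorem 2.3.} {\it Let $\mathcal M$ be the set of all generic profiles that have the same function $a$ and the same polarities as a given one. Then
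$$\sup_{\mathcal M}\,\sup_y\phi=\Theta_+,\qquad \inf_{\mathcal M}\,\inf_y\phi=-\Theta_- . \eqno(2.19)$$
If $\rho\equiv0$ and $I_+=\emptyset$, the supremum is attained. If $\rho\equiv0$ and $I_-=\emptyset$, the infimum is attained.}
\stm{Proof.} See appendix B.\qed

Thus every member of $\mathcal M$ generates a global regular solution if $\Theta<\pi/2$, whereas $\mathcal M$ contains a multivalued profile if $\Theta>\pi/2$.

\head{3. Properties of solutions}
{\it 3.1. $N$-soliton solutions}\par\medskip\noindent
The solutions of (2.1) and (2.2) found in [4, Theorems 2.1 and 2.2, section 2.5] are
$$u=\ii\ln{f^*g^*\over fg},\qquad \phi=\ii\ln{f^*g\over fg^*},\qquad x=y+\tau+\ln{g^*g\over f^*f}+y_0, \eqno(3.1a)$$
$$f=\sum_{L\subset\{1,\dots,N\}}\ \prod_{j\in L}\ii\e^{\xi_j}\prod_{\substack{j,k\in L\\ j<k}}\left({p_j-p_k\over p_j+p_k}\right)^2,\qquad \xi_j=p_jy+{\tau\over p_j}+\xi_{j0}. \eqno(3.1b)$$
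The function $g$ is obtained from $f$ by multiplying each $\e^{\xi_j}$ by $(1-p_j)/(1+p_j)$. We take the branch of $\phi$ that vanishes at $y=-\infty$.

The $p_j$ are distinct, $\re p_j>0$ and $p_j\neq1$, and the set of pairs $(p_j,\e^{\xi_{j0}})$ is invariant under conjugation. A pair of nonreal parameters is a breather. A real $p_j<1$ is a kink if $\e^{\xi_{j0}}>0$ and an antikink if $\e^{\xi_{j0}}<0$. By a {\it family} we mean all solutions (3.1) with given $p_j$ and given signs of the real $\e^{\xi_{j0}}$.

Take $\rho=0$ and $c_j=2p_j\e^{\tau/p_j+\xi_{j0}}$ in (2.17). By Cauchy's determinant formula, the Fredholm determinant of (2.17a) is $f$. It does not vanish, because the kernel $\Omega$ is real. The corresponding potential is the classical one, $q=4\,\partial_y\arg f$ [14], and this equals $(u+\phi)_y$. Hence the parameters $p_j$ in (3.1) are the zeros of $a$, and, when no real $p_j$ exceeds 1, $\varepsilon_j$ is the sign of $\e^{\xi_{j0}}$. In that case the profiles of a family at any fixed time make up a class $\mathcal M$ with $\rho\equiv0$, up to the addition of multiples of $2\pi$ to $u$ (see B.1).

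\stm{Theorem 3.1.} {\it If some real $p_j$ exceeds 1, no solution (3.1) is regular at any time. Otherwise the supremum and infimum of $\phi$ over the family are $\Theta_+$ and $-\Theta_-$, where
$$\Theta_\pm=2\sum_{j\notin I_\pm}\re\sin^{-1}p_j. \eqno(3.2)$$
All members of the family are regular for all time if and only if either $\Theta<\pi/2$, or $\Theta=\pi/2$ and $\varepsilon_j=\varepsilon_{j-1}$ for some $j\ge2$.}

\stm{Proof.} As $y\to+\infty$, $\phi$ tends exponentially to a multiple of $2\pi$. If $|\phi|<\pi/2$ at some time, this multiple is zero and we have a regular profile. Proposition 2.2(iii) then excludes real $p_j>1$.

The values (3.2) follow from (2.18) and Theorem 2.3. They settle the cases $\Theta\ne\pi/2$. Let $\Theta=\pi/2$. If two consecutive polarities agree, both $I_\pm$ are nonempty, and Theorem 2.1 gives $|\phi|<\pi/2$. If no two agree, one of $I_\pm$ is empty, and some member attains $|\phi|=\pi/2$ by Theorem 2.3.\qed

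\sub{3.2. Examples}
{\it 3.2.1. $N$ kinks.} If all polarities are positive, then $\Theta_+=2\sin^{-1}p_1$, $\Theta_-=0$ and $I_-\neq\emptyset$. For $p_1<1/\sqrt2$ we obtain
$$0<u_x\le{2p_1\sqrt{1-p_1^2}\over1-2p_1^2} \eqno(3.3)$$
for every $N$ and all phases. The right-hand side is the maximal slope of a single kink, found in [4]. So a train of regular kinks is monotone at all times, and it is never steeper than its steepest member.

\medskip\noindent
{\it 3.2.2. Kinks and antikinks.} For $N=2$ the variables $(y,\tau)$ sweep out all phases, so the criterion applies to each individual solution. A kink-antikink solution is regular for all time if and only if
$$\sin^{-1}p_1+\sin^{-1}p_2<{\pi\over4}. \eqno(3.4)$$
For $N=3$ the order of the polarities matters. The patterns $(+,+,-)$, $(+,-,-)$ and $(+,-,+)$ give $\Theta/2=\alpha_1+\alpha_3$, $\alpha_1+\alpha_2$ and $\alpha_1+\alpha_2+\alpha_3$, respectively.

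\medskip\noindent
{\it 3.2.3. Breathers.} A single breather with parameters $p,p^*$ also sweeps out all phases. It is regular for all time if and only if $\re\sin^{-1}p<\pi/8$. From $\sin(\vartheta+\ii s)=\sin\vartheta\cosh s+\ii\cos\vartheta\sinh s$ we see that this is equivalent to
$$(4+2\sqrt2)(\re p)^2-(4-2\sqrt2)(\im p)^2<1. \eqno(3.5)$$
A family of $M$ breathers with parameters $p_m,p_m^*$ is regular for all phases if and only if
$$\sum_{m=1}^M\re\sin^{-1}p_m<{\pi\over8}. \eqno(3.6)$$
These two conditions answer the questions left open in sections 3.2.3 and 3.3.2 of [4].

\sub{3.3. Wave breaking}
The next result shows that the multivalued profiles can be reached from regular data.

\stm{Proposition 3.1.} {\it Consider a family in which each kink, antikink and breather is regular by itself, and in which the moduli $|p_j|$ are distinct except for conjugate pairs. If $\Theta>\pi/2$, some member is regular for all sufficiently negative times and breaks at a finite time.}

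\stm{Proof.} Choose a member with $|\phi|>\pi/2$ at some point. Let $m<\pi/2$ be the largest of the values of $\Theta$ for the single components.

Take any sequence $(y_n,\tau_n)$ with $\tau_n\to-\infty$. Pass to a subsequence along which each $\re\xi_j$ converges in $[-\infty,\infty]$ and each $\e^{\ii\im\xi_j}$ converges. Since $\re\xi_j=(y+\tau/|p_j|^2)\re p_j+{\rm const}$, at most one component has a finite limit. Divide $f$ and $g$ by the product of those $\e^{\xi_j}$ that tend to infinity. Then $\e^{\ii\phi}=fg^*/(f^*g)$ tends either to 1 or to the value of $\e^{\ii\phi}$ for that single component with a shifted phase.

It follows that, for all sufficiently negative $\tau$ and all $y$, the distance from $\phi$ to $2\pi\mathbb Z$ is less than $(m+\pi/2)/2$. By continuity in $y$, we have $|\phi|<\pi/2$ at those times.\qed

For kink-antikink pairs that just violate (3.4), the angle $\Theta$ is arbitrarily close to $\pi/2$. Hence the constant in Theorem 2.2 cannot be increased.

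\sub{3.4. Perturbed multisolitons}
The hypothesis of Theorem 2.2 is stable under perturbations of finite energy.

\stm{Theorem 3.2.} {\it Let $u_0\in X$ have $\Theta<\pi/2$, and let the real zeros of its function $a$ be simple. Let $0<\delta<\pi/2-\Theta$. Then every datum $\tilde u_0$ with $\|\tilde u_0-u_0\|_{H^2}$ sufficiently small generates a global regular solution, and
$$-\tan(\Theta_-+\delta)\le\tilde u_x\le\tan(\Theta_++\delta)$$
for all $x$ and $t$, where $\Theta_\pm$ are the angles of $u_0$.}

\stm{Proof.} By Theorem 2.2 it suffices to show that $\Theta_\pm$ are upper semicontinuous at $u_0$. Let $u_n-u_0\to0$ in $H^2$. With $r=(1+u_x^2)^{1/2}$ we have $y=\int_0^xr\,dx$ and $q=u_x/r+u_{xx}/r^3$. Since $r_n\to r$ uniformly, $q_n\to q$ in $L^2(dy)$. Hence $a_n\to a$ locally uniformly. By the uniform bound on $1-a_n$, the second integral in (2.9a) converges.

The boundary values $a_n(\ii k)$ are bounded and their Poisson integrals converge. They therefore converge weakly to $a(\ii k)$ in $L^2(-R,R)$. The function $\ln(1+\sqrt{1-|a|^2})$ is continuous and concave on the closed unit disc. So the part $|k|\le R$ of the first integral in (2.9a) is weakly upper semicontinuous. The part $|k|>R$ is $O(R^{-1/2})$ uniformly in $n$, by (2.6). Thus $\Theta_0$ is upper semicontinuous.

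Finally, by Hurwitz's theorem and the reality of $a_n$, any finite number of the largest real zeros of $a$ are the limits of the corresponding real zeros of $a_n$. Their norming constants converge too. Hence the sums in (2.9b) are lower semicontinuous.\qed

The theorem applies to every multisoliton with $\Theta<\pi/2$. In particular, it applies to a train of $N$ kinks with $p_1<1/\sqrt2$, however large $N$ may be. Global regularity thus holds on open sets of data with arbitrarily large topological charge.

\head{4. Reduction to the sG and short pulse equations}
We consider the two scaling limits of [4]. First put $p_j=h\bar p_j$, $y=\bar y/h$ and $\tau=h\bar\tau$, and let $h\to0$. The function $f$ does not depend on $h$, while $g=f-2hf_{\bar y}+O(h^2)$. Hence $\phi=h\sigma_{\bar y}+O(h^2)$, where $\sigma=2\ii\ln(f^*/f)$ is the $N$-soliton solution of the sG equation. Theorem 2.1 gives
$$-2\sum_{j\notin I_-}\re\bar p_j\le\sigma_{\bar y}\le2\sum_{j\notin I_+}\re\bar p_j. \eqno(4.1)$$
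The functions $\sigma_{\bar y}$ are also the multisoliton profiles of the focusing mKdV equation. Inequality (4.1) holds at all points, for all phases and for every pattern of polarities, and it agrees with the focal values computed in [9, 10].

In the short pulse limit we put $p=\bar p/h$. Condition (3.5) then becomes $\re\bar p/|\im\bar p|<\tan(\pi/8)$, which is the known threshold for one breather [7].

\head{5. Conclusion}
We have extended the parametric solution of (1.1) to all data of finite energy and bounded its slope by two conserved angles. The bounds are exact on every generic class of profiles with given $a$ and given polarities. They decide the regularity of all multisoliton families, including the borderline case, and they give global regular solutions for large data.

Two limitations remain. The condition $\Theta\le\pi/2$ is necessary for the regularity of a whole class, but an individual solution may avoid the critical collision. Also, for $\Theta>\pi/2$ we have shown that the multivalued profiles are reached from regular data only when $\rho\equiv0$. An extension of Proposition 3.1 to $\rho\not\equiv0$ would require uniform long-time asymptotics of $\phi$.

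\head{Appendix A. Proof of Proposition 2.1}
{\it A.1. Reduction to the sG equation.} For a parametric solution, (2.1) gives
$$q(\tau)=q(0)+\int_0^\tau\sin\sigma\,ds. \eqno(A.1)$$
The function $\sigma$ is continuous, and the integral over $\R$ of $E=q^2/2+1-\cos\sigma$ is locally bounded in $\tau$.

Conversely, let $\sigma$ have these properties, with $\sigma(\cdot,0)=u_0+\phi_0$. By (A.1), $\sigma$ is continuous in $\tau$ with values in $H^1(-R,R)$ for every $R$. Solve the ordinary differential equation $\phi_\tau=\sin(\sigma-\phi)$, $\phi(\cdot,0)=\phi_0$, in this space, and put $u=\sigma-\phi$. The function $G=\phi_y+\sin\phi-q$ satisfies $G_\tau=-G\cos u$ and vanishes initially. So $G=0$, which means that $u_y=\sin\phi$. From $|\phi_\tau|\le|\sin\sigma|+|\phi|$ we obtain an $L^2$ bound for $\phi$, and then for $\phi_y=q-\sin\phi$ and $\sin(u/2)$.

It is therefore enough to prove existence and uniqueness for (A.1). By the symmetry $(y,\tau)\mapsto(-y,-\tau)$ we may take $\tau\ge0$.

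\medskip\noindent
{\it A.2. Existence.} We may assume that $\sigma_0(+\infty)=0$. Choose smooth functions $\sigma_0^n$ that vanish for $y\ge L_n$, such that $L_n\to\infty$ and $\sigma_0^n-\sigma_0\to0$ in $H^1$. Picard iteration gives a smooth solution of the Goursat problem
$$\sigma^n(y,\tau)=\sigma_0^n(y)-\int_0^\tau\!\!\int_y^{L_n}\sin\sigma^n\,dy'ds,\qquad y\le L_n,\ \tau\ge0 .$$
Put $F=\sigma_\tau^2/2+1-\cos\sigma$. Integrating the conservation law $E_\tau=F_y$ for $\sigma^n$, we find
$$\int_y^{L_n}E(y',\tau)\,dy'+\int_0^\tau F(y,s)\,ds=\int_y^{L_n}E(y',0)\,dy'. \eqno(A.2)$$
The right-hand side is bounded uniformly in $n$ and $y$. Hence the $\sigma^n$ are uniformly H\"older continuous with exponent $1/2$ in each variable. A subsequence converges locally uniformly. The limit satisfies (A.1), and $\int E\,dy$ is bounded by weak lower semicontinuity.

\medskip\noindent
{\it A.3. Uniqueness.} Let $0\le\tau\le T$. We first control the tails of any solution. By (A.1), $(q^2/2)_\tau=(1-\cos\sigma)_y$. Therefore
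$$\int_{|y|>Y}q^2(\tau)\,dy\le\int_{|y|>Y}q^2(0)\,dy+2\int_0^T(1-\cos\sigma(-Y,s))\,ds .$$
The right-hand side tends to zero as $Y\to\infty$, by dominated convergence. For $|y|>Y$ we have $\sin^2(\sigma/2)\le\|\sin(\sigma/2)\|_{L^2}\|q\|_{L^2(|y|>Y)}$. By continuity, $\sigma$ thus tends to the limits $\sigma_0(\pm\infty)$ uniformly in $\tau$.

Let $w=\sigma_1-\sigma_2$ be the difference of two solutions with the same initial value. By the above, $w$ is bounded in $L^2\cap L^\infty$ uniformly in $\tau$. It satisfies
$$w_{y\tau}-w=\mathcal N,\qquad \mathcal N=w\int_0^1[\cos(\sigma_2+\theta w)-1]\,d\theta .$$
The last integral is bounded by a multiple of $\sin^2(\sigma_2/2)+w^2$. Hence $\|\mathcal N\|_{L^1}\le{\rm const}\,\|w\|_{L^\infty}$. With the Bessel function $J_0$, define
$$\tilde w(y,\tau)=-\int_0^\tau\!\!\int_y^\infty J_0\left(2\sqrt{(y'-y)(\tau-s)}\right)\mathcal N(y',s)\,dy'ds. \eqno(A.3)$$
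This is a bounded continuous solution of $\tilde w_{y\tau}-\tilde w=\mathcal N$ with zero initial value. One checks this by differentiation for smooth $\mathcal N$ of compact support, and then passes to the limit in $L^1$, using $|J_0|\le1$.

The bounded function $d=w-\tilde w$ satisfies $d_y=\int_0^\tau d\,ds$. Let $\varphi$ have a smooth Fourier transform with compact support in $\R\setminus\{0\}$. Then $\|\partial_y^{-n}\varphi\|_{L^1}\le M^{n+1}$ for some $M$. Using the equation $n$ times, we get
$$\left|\int_\R d\,\varphi\,dy\right|\le\|d\|_{L^\infty}M^{n+1}{\tau^n\over n!}\to0 .$$
So the Fourier transform of $d(\cdot,\tau)$ is supported at the origin. Being bounded, $d$ is independent of $y$, and the equation then gives $d=0$.

Now (A.3) yields $\|w(\tau)\|_{L^\infty}\le{\rm const}\int_0^\tau\|w(s)\|_{L^\infty}ds$. By Gronwall's inequality, $w=0$.\qed

\head{Appendix B. Proof of Theorem 2.3}
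By Theorem 2.1 and the symmetry $\phi\mapsto-\phi$, it suffices to find profiles in $\mathcal M$ with $\phi(0)\to\Theta_+$. We construct even profiles for which the estimate is an equality, and then approximate them within $\mathcal M$.

\medskip\noindent
{\it B.1. Recovery of the profile.} At $\kappa=0$ we have $A+\ii B=\exp({\ii\over2}\int_{-\infty}^yq\,dy')$. So $\rho(0)=0$ if and only if $\int_\R q\,dy\in2\pi\mathbb Z$, and this holds for every generic profile.

Conversely, take data as in section 2.5 with $\rho(0)=0$ and no $p_j$ in $[1,\infty)$. For real $\kappa\ge1$ we have $|A+\ii B|\ge a>0$. Let $\theta(y,\kappa)=2\arg(A+\ii B)$ be the continuous branch on $\R\times[1,\infty]$ that vanishes at $\kappa=\infty$. It satisfies $\theta_y+\kappa\sin\theta=q$. Uniformly in $\kappa\geq 1$, $A+\ii B$ tends to 1 as $y\to-\infty$ and to $a$ as $y\to+\infty$. Hence $\theta\to0$ at both ends.

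By (2.4), $\phi=\theta(\cdot,1)$ is a Schwartz function. With $u=\int_{-\infty}^y\sin\phi\,dy'$ it forms a generic profile with the given data. It is the only solution of $\phi_y+\sin\phi=q$ that vanishes at $-\infty$, since the difference of two such solutions would grow there.

\medskip\noindent
{\it B.2. Continuity.} Consider a sequence of such data with fixed $p_j$, where we allow $c_j=0$ to mean that $p_j$ is absent. Suppose that the $\rho_n$ are uniformly bounded and converge in $L^2$, that the $c_{j,n}$ converge, and that the $a_n$ have a common positive lower bound on $[1,\infty)$. We claim that $\phi_n(0)$ converges, and that its limit depends only on the limits of $\rho_n$ and $c_{j,n}$.

At $y=0$, write (2.17a) as $(I+\ii\Gamma_n)K_n=-\ii\Omega_n(-\,\cdot)$. The Hankel operators $\Gamma_n$ are self-adjoint, so $\|(I+\ii\Gamma_n)^{-1}\|\le1$. They converge strongly, because the operators of multiplication by $\rho_n$ do. The right-hand sides converge in $L^2(0,\infty)$. Hence $K_n$ converges in $L^2$, and $A_n-\ii B_n$ converges uniformly for $\kappa\in[1,\infty]$. Since $|A_n-\ii B_n|\ge a_n$, the continuous arguments converge as well. The claim follows from B.1.

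\medskip\noindent
{\it B.3. Extremal profiles.} On the imaginary axis $\lambda=(1-\ii k)/\sqrt{1+k^2}$. Consider generic data for which
$$b/\lambda\ge0\ \hbox{ for real }k,\qquad \gamma_j=\lambda_j\equiv\tan\left({\pi\over4}-{\sin^{-1}p_j\over2}\right)\ \hbox{ for all }j. \eqno(B.1)$$
We claim that $\phi(0)=\Theta_0$.

By (2.7), the vectors $\zeta^-=(\chi_1^-,\chi_2^-/\lambda)^T$ and $\zeta^+=(\lambda\chi_1^+,\chi_2^+)^T$ solve
$$\zeta_y={1\over2}\begin{pmatrix}\sin\alpha\cos\phi&-\cos\alpha\sin\phi\\ \cos\alpha\sin\phi&-\sin\alpha\cos\phi\end{pmatrix}\zeta. \eqno(B.2)$$
Their determinant is $a$. At $p_j$ we have $\zeta^-=(\gamma_j/\lambda_j)\zeta^+$. On the imaginary axis $b=\psi^-\cdot(\psi^+)^*$ and $|\lambda|=1$, so $\zeta^-\cdot(\zeta^+)^*=b/\lambda$.

Let $\phi^\sharp(y)=\phi(-y)$. Exchanging the two components of $\zeta^\pm(-y)$ gives the solution $\zeta^\mp$ of (B.2) for $\phi^\sharp$, with the correct normalization. Therefore
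$$a^\sharp=a,\qquad \gamma_j^\sharp/\lambda_j=\lambda_j/\gamma_j,\qquad b^\sharp/\lambda=(b/\lambda)^* .$$
Under (B.1) the two profiles have the same data, so $\phi$ is even. At $y=0$ this gives $A_1=D_1$ and $B_1=C_1$. Consequently
$$P_\pm=Q_\pm,\qquad H=P_+^2,\qquad a=P_+P_- .$$

A zero of $H$ in $S$ would be a zero of $a$. But at such a point (2.12) and (B.1) give $P_-=-P_-$, so $P_-=0$, and then $P_+\neq0$ because $\psi^-\ne0$. Thus $H$ has no zeros in $S$. On the right edge $P_-=P_+^*$, so $|H|=a$. On the left edge $|\zeta^-|=1$, so
$$|H|=|P_+|^2=1+\zeta^-\cdot(\zeta^+)^*=1+\beta .$$
For a Schwartz potential, $H$ is continuous on the closed strip and Proposition 2.3(ii) holds uniformly up to $\vartheta=0$. Hence (2.14) holds with $\vartheta=0$, and it reads $\phi(0)=\Theta_0$.

\medskip\noindent
{\it B.4. Approximation.} Let $(\rho,p_j,c_j)$ be the given data. Choose even smooth functions $h_n$ with compact support in $\{\rho\ne0\}$, such that $0\le h_n\le1$ and $h_n\to1$ pointwise on that set. Let $a_n$ and $a_*$ have the zeros $p_j$ with $j\notin I_+$, and the boundary moduli $(1+h_n^2|\rho|^2)^{-1/2}$ and $(1+|\rho|^2)^{-1/2}$, respectively. On $[1,\infty)$ we have $a_n\ge a_*\ge a$.

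Define a first sequence of data by
$$\rho_n=\lambda^*h_n|\rho|\,{|a_n|\over a_n},\qquad c_{j,n}={1\over\lambda_ja_n'(p_j)}\quad(j\notin I_+), \eqno(B.3)$$
with the indices $j\in I_+$ absent. These data satisfy (B.1). By B.3 and the formula for $\Theta_0$ used in deriving (2.18), their profiles satisfy
$$\phi_n(0)=2\sum_{j\notin I_+}\re\sin^{-1}p_j+{1\over\pi}\int_\R{\arsinh(h_n|\rho|)\over\sqrt{1+k^2}}\,dk\ \longrightarrow\ \Theta_+. \eqno(B.4)$$
We have $\ln|a_n|\to\ln|a_*|$ in $L^2$, and the Hilbert transform is bounded on $L^2$. Hence $\rho_n\to\rho_*=\lambda^*|\rho||a_*|/a_*$ in $L^2$, and $c_{j,n}\to c_{j,*}=1/(\lambda_ja_*'(p_j))$.

The real zeros of $a_*$ are simple. Listed in decreasing order, they therefore have constants $c_{j,*}$ with signs $+,-,+,\dots$. By (2.8), the polarities $\varepsilon_j$ with $j\notin I_+$ form the same sequence. Thus $\operatorname{sgn}c_{j,*}=\varepsilon_j$.

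Now choose real odd functions $\omega_n\in C_c^\infty(\R)$ such that $\rho\,\e^{\ii\omega_n}\to\rho_*$ almost everywhere. This is possible because $|\rho_*|=|\rho|$ and both functions turn into their conjugates under $k\mapsto-k$. Define a second sequence of data by
$$\tilde\rho_n=\rho\,\e^{\ii\omega_n},\qquad \tilde c_{j,n}=c_{j,*}\quad(j\notin I_+),\qquad \tilde c_{j,n}={\varepsilon_j\over n}\quad(j\in I_+). \eqno(B.5)$$
These data have the given function $a$ and the given polarities, so their profiles belong to $\mathcal M$. The sequences (B.3) and (B.5) have the same limit. By B.2 and (B.4), $\tilde\phi_n(0)\to\Theta_+$.

If $\rho\equiv0$ and $I_+=\emptyset$, the data (B.3) do not depend on $n$ and themselves define a member of $\mathcal M$. The supremum is then attained.\qed

\head{References}
\begin{enumerate}[{[1]}]
\item Fokas AS 1995 On a class of physically important integrable equations {\it Physica D} {\bf 87} 145
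\item Lenells J and Fokas AS 2010 On a novel integrable generalization of the sine-Gordon equation {\it J. Math. Phys.} {\bf 51} 023519 (arXiv:0909.2590)
\item Sakovich A and Sakovich S 2007 On transformations of the Rabelo equations {\it SIGMA} {\bf 3} 086
\item Matsuno Y 2010 A direct method for solving the generalized sine-Gordon equation {\it J. Phys. A: Math. Theor.} {\bf 43} 105204 (arXiv:1001.5128)
\item Matsuno Y 2010 A direct method for solving the generalized sine-Gordon equation II {\it J. Phys. A: Math. Theor.} {\bf 43} 375201 (arXiv:1007.1525)
\item Sheng H-H, Feng B-F and Yu G-F 2023 Integrable discretizations for a generalized sine-Gordon equation and the reductions to the sine-Gordon equation and the short pulse equation arXiv:2307.10497
\item Sakovich A and Sakovich S 2006 Solitary wave solutions of the short pulse equation {\it J. Phys. A: Math. Gen.} {\bf 39} L361
\item Pelinovsky D and Sakovich A 2010 Global well-posedness of the short-pulse and sine-Gordon equations in energy space {\it Commun. Partial Differ. Equ.} {\bf 35} 613
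\item Slunyaev AV and Pelinovsky EN 2016 The role of multiple soliton and breather interactions in generation of rogue waves: the mKdV framework arXiv:1606.03917
\item Slunyaev AV 2018 On the optimal focusing of solitons and breathers in long wave models arXiv:1808.09766
\item Bertola M and Tovbis A 2016 Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation arXiv:1601.00875
\item Wright OC 2026 Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg-de Vries equation arXiv:2607.01348
\item Wright OC 2026 Maximal densities of finite-gap solutions of the sine-Gordon equation arXiv:2607.03555
\item Ablowitz MJ, Kaup DJ, Newell AC and Segur H 1974 The inverse scattering transform---Fourier analysis for nonlinear problems {\it Stud. Appl. Math.} {\bf 53} 249
\item Titchmarsh EC 1939 {\it The Theory of Functions} 2nd edn (Oxford: Oxford University Press)
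\item Faddeev LD and Takhtajan LA 1987 {\it Hamiltonian Methods in the Theory of Solitons} (Berlin: Springer)
\end{enumerate}
\end{document}
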